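\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm,amsfonts,bbm,mathrsfs}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[lemma]{Remark}

\newcommand{\DDD}{\mathscr{D}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\NNN}{\mathcal{N}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\PPP}{\mathscr{P}}
\newcommand{\WWW}{\mathcal{W}}
\newcommand{\Fa}{\mathfrak{a}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\Fn}{\mathfrak{n}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\Fq}{\mathfrak{q}}
\newcommand{\EE}{{\mathbb{E}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\GG}{{\mathbb{G}}}
\newcommand{\NN}{{\mathbb{N}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\WW}{{\mathbb{W}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\cc}{{\mathbbm{c}}}
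\newcommand{\vv}{{\mathbbm{v}}}
\newcommand{\nr}{\mathrm{nr}}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Displayed equations characterise Tate modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Lau, the Tate module of a $p$-divisible group over a
complete noetherian normal local ring of mixed characteristic with
perfect residue field has a two-term resolution by powers of a period
ring $B$, the completed Zink ring of an absolute integral closure.
We prove the converse, assuming only that the maps in the resolution
are additive and Galois equivariant. This characterises Tate modules
among all Galois lattices, with no restriction on the prime, the
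dimension, the ramification, or the singularities. We also compute all
equivariant maps from a Tate module to $B$, and thereby recover the
equations from their solutions.
\end{abstract}

\maketitle

\section*{Introduction}

\renewcommand{\thelemma}{\Alph{lemma}}

Let $R$ be a complete noetherian normal local ring of mixed
characteristic $(0,p)$, with maximal ideal $\Fm$, fraction field $K$,
and perfect residue field $k$. A $p$-divisible group $G$ over $R$ is
determined by the representation of the absolute Galois group $\GGG_K$
on its Tate module \cite{Tate}, and Lau \cite{Lau-Disp} has written this
representation as the set of solutions of an explicit equation. We ask
which Galois representations are given by an equation of this kind, and
whether the equation can be read off from its solutions.

We use the notation of \cite{Lau-Disp}. Thus $f$ and $v$ are the Frobenius
and Verschiebung of the Witt vectors, and
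$\WW(R)=W(k)\oplus\hat W(\Fm)$ is the Zink ring. It is stable under $f$
and under $\vv(x)=v(u_0x)$, where $u_0=1$ for odd $p$ and $v(u_0)=2-[2]$
for $p=2$. Choose an algebraic closure $\tilde K$ of the fraction field
of the completed strict henselisation $\hat R^{\nr}$. For a finite
subextension $E$ let $R_E$ be the integral closure of $\hat R^{\nr}$ in $E$.
The period ring is
\[
B=\text{$p$-adic completion of }\varinjlim_E\WW(R_E);
\]
it is called $\hat\WW(\tilde R)$ in \cite{Lau-Disp}. The automorphisms of
$\tilde K$ which act on $\hat R^{\nr}$ through $\Gal(\bar k/k)$ form a group
$\tilde\GGG_K$. This group acts on $B$ and maps onto $\GGG_K$, bijectively if
$\dim R=1$.

Let $\PPP=(P,Q,F,F_1)$ be the Dieudonn\'e display of $G$
\cite{Zink-DDisp,Lau-Relation}. We choose a basis $e_1,\dots,e_h$ of $P$
such that $Q$ is generated by $e_1,\dots,e_c$ and $\vv(\WW(R))P$. Put
$\hat P=B\otimes_{\WW(R)}P$, and let $\hat Q\subset\hat P$ be generated by
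$e_1,\dots,e_c$ and $\vv(B)\hat P$. The main theorem of \cite{Lau-Disp}
is a functorial exact sequence of $\tilde\GGG_K$-modules
\begin{equation}
\label{Eq-Lau}
0\longrightarrow T_p(G)\longrightarrow\hat Q\xrightarrow{F_1-1}
\hat P\longrightarrow 0.
\end{equation}
Since $\vv$ is injective on $B$, both $\hat Q$ and $\hat P$ are isomorphic to
$B^h$ as Galois modules. Our main result says that this property alone
singles out the Tate modules; see Proposition \ref{Pr-converse}.

\begin{thm}
\label{Th-A}
For a $\tilde\GGG_K$-module $T$ which is finitely generated over $\ZZ_p$
the following are equivalent.
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item $T$ is the Tate module of a $p$-divisible group over $R$.
\item There is an exact sequence of $\tilde\GGG_K$-modules
\[
0\longrightarrow T\longrightarrow B^m\longrightarrow B^n\longrightarrow 0.
\]
\item $T$ is the kernel of a homomorphism of $\tilde\GGG_K$-modules
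$B^m\to B^n$ whose cokernel is finitely generated over $\ZZ_p$.
\end{enumerate}
In \textup{(ii)} and \textup{(iii)} one necessarily has $m=n$.
\end{thm}

Here and below a homomorphism of Galois modules is just an additive
equivariant map. The ring structure of $B$, its Frobenius, and its
filtration do not occur in the statement. The condition on the cokernel
cannot be omitted, even when $R$ is regular of dimension two; see
Remark \ref{Re-RG}. We do not decide whether it can be omitted when
$\dim R=1$.

\subsubsection*{Elliptic systems}

For the moment let the residue field $k$ be arbitrary. Let $B^\circ(R)$
be the $p$-adic completion of the union of the groups $\hat W(\Fm_E)$, where
now $E$ runs through the finite extensions of $K$. For perfect $k$ we have
$B=W(\bar k)\oplus B^\circ(\hat R^{\nr})$. Let $\EE_R$ be the set of series
\begin{equation}
\label{Eq-operator}
D=\sum_{i,j\ge 0}v^i[a_{ij}]f^j,\qquad a_{ij}\in R,\qquad
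\lim_{i\to\infty}a_{ij}=0\ \text{ for each $j$}.
\end{equation}
These act on $B^\circ(R)$; they form the opposite of the completed Cartier
ring of $R$. We attach to $D$ two symbols with coefficients in $k$,
\[
D_f=\sum_j\bar a_{0j}f^j\in k[[f]],\qquad
D_v=\sum_iv^i\bar a_{i0}\in k[v],
\]
where $fa=a^pf$ and $av=va^p$. A matrix $D$ over $\EE_R$ will be called
\emph{elliptic} if the rows of $D_f$ are left linearly independent and the
columns of $D_v$ are right linearly independent. The following is proved in
Propositions \ref{Pr-commutant} and \ref{Pr-elliptic}.

\begin{thm}
\label{Th-B}
For any residue field we have $\End_{\GGG_K}(B^\circ(R))=\EE_R$.
A matrix $D$ over $\EE_R$ defines a surjection
$B^\circ(R)^m\to B^\circ(R)^n$ with finitely generated kernel if and only if
$D$ is elliptic. The kernels which occur are precisely the Tate modules of
the connected $p$-divisible groups over $R$.
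\end{thm}

For perfect $k$ it follows that \eqref{Eq-Lau} extends from the equation
$F_1x=x$ to all elliptic systems of polynomial equations in $f$ and $\vv$
over $\WW(R)$, and to no other such systems; see
Corollary \ref{Co-systems}.

\subsubsection*{Recovering the equations}

Let $k$ be perfect again. The coordinates of $\hat P$ with respect to
$e_1,\dots,e_h$ give equivariant maps
$\lambda_1,\dots,\lambda_h:T_p(G)\to B$.

\begin{thm}
\label{Th-C}
Every homomorphism of $\tilde\GGG_K$-modules $\phi:T_p(G)\to B$ has a unique
expansion
\[
\phi=\sum_{j=1}^h\omega_j\lambda_j+
\sum_{j=1}^c\Bigl(\,\sum_{i\ge 0}\vv^i[a_{ij}]\Bigr)\lambda_j
\]
with $\omega_j\in W(k)$ and $a_{ij}\in\Fm$ such that
$\lim_ia_{ij}=0$. In particular, \eqref{Eq-Lau} remains exact under
$\Hom_{\tilde\GGG_K}(-,B)$.
\end{thm}

Thus $F_1-1$ is a presentation of $M(T)=\Hom_{\tilde\GGG_K}(T,B)$ over the
ring of equivariant endomorphisms of $B$, and Theorem \ref{Th-A} becomes a
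biduality criterion for $M(T)$; see Corollary \ref{Co-bidual}.

\subsubsection*{Relation with earlier work}

The implication (i)$\Rightarrow$(ii) of Theorem \ref{Th-A} is Lau's theorem.
Its analogue for connected groups and arbitrary $k$ is due to Zink; see
\cite[Proposition 1.1]{Lau-Disp}. The most general result in this direction
is that of Hoff and Lau \cite{HL}. Using the sheared Witt vectors of
\cite{Drinfeld,BMV}, they obtain \eqref{Eq-Lau} as a sequence of fpqc
sheaves over every $p$-nilpotent ring, together with a classification of
$p$-divisible groups; prismatic classifications are given in \cite{ALB,GM}.
These results start from a $p$-divisible group or from a semilinear object,
whereas we start from a Galois module.

Over a discrete valuation ring, Tate modules are the lattices in crystalline
representations with weights $0$ and $1$, by Breuil \cite{Breuil} and Kisin
\cite{Kisin}. There are extensions to imperfect residue fields \cite{BT} and
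to certain regular bases of small ramification \cite{LM}. In general no
condition on $T[1/p]$ can suffice, because of the example of Raynaud and
Gabber \cite{JO,VZ}. We know of no earlier criterion that applies to all
normal $R$.

The first part of Theorem \ref{Th-B} rests on Fontaine's theorem that the
continuous equivariant endomorphisms of the completed algebraic closure of a
$p$-adic field are scalars \cite{Fontaine-Arith}. The idea that the Galois
action remembers the linear structure is that of his theory of almost
$C_p$-representations \cite{Fontaine-Presque}. Precursors of
Theorem \ref{Th-C} over a discrete valuation ring are Tate's description of
$G(R)$ by equivariant characters \cite{Tate} and Fontaine's recovery of the
isocrystal of $G$ from its Tate module \cite{Fontaine-Groupes}. The proofs of
Theorems \ref{Th-A} and \ref{Th-B} use no $p$-adic Hodge theory beyond the
theorems of Ax and Fontaine quoted below. For Theorem \ref{Th-C} we also use
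\cite{Tate} and the comparison with Breuil-Kisin modules in \cite{Lau-Disp}.
Statement numbers in \cite{Lau-Disp} refer to its first arXiv version.


\numberwithin{lemma}{section}
\numberwithin{equation}{section}

\section{Invariants and points}
\label{Se-invariants}

In Sections \ref{Se-invariants}--\ref{Se-connected} the residue field of $R$
is arbitrary. Let $\bar R$ be the integral closure of $R$ in an algebraic
closure $\bar K$ of $K$, with maximal ideal $\bar\Fm$ and residue field
$\bar k$. The letter $E$ denotes a finite extension of $K$ in $\bar K$, and
$\Fm_E$ is the maximal ideal of $R_E=\bar R\cap E$. All statements about $R$
apply to $R_E$ as well.

A sequence in a finite $R$-module is called \emph{null} if it tends to zero
$\Fm$-adically. Null sequences lift along surjections, and by the Artin-Rees
lemma they can be recognised in any larger finite module. For an ideal
$\Fa\subset\Fm_E$ let $\hat W(\Fa)$ be the ideal of $W(R_E)$ formed by the
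Witt vectors whose components are a null sequence in $\Fa$. The group
$\hat W(\Fm_E)$ is complete for the filtration by the $\hat W(\Fm_E^r)$, and
both $p$ and $f$ map $\hat W(\Fm_E^r)$ into $\hat W(\Fm_E^{r+1})$. In
particular it is $p$-adically complete. We put
\[
\WWW=\bigcup_E\hat W(\Fm_E),\qquad
B^\circ=\varprojlim_r\WWW/p^r\WWW,\qquad
S=\varprojlim_r\bar R/p^r\bar R.
\]
These groups have no $p$-torsion, and $S\cap R_E[1/p]=R_E$ inside $S[1/p]$.
There is a natural map $B^\circ\to W(S)$, which is injective on $\WWW$. The
Witt polynomials are denoted by $w_i$.

\begin{prop}
\label{Pr-invariants}
We have $S^{\GGG_K}=R$ and $(B^\circ)^{\GGG_K}=\hat W(\Fm)$.
\end{prop}

We need two elementary facts. The first is a case of Zink's logarithmic
coordinates \cite{Zink-Disp}.

\begin{lemma}
\label{Le-Witt}
\textup{(i)} The map $x\mapsto(p^{-i}w_i(x))_{i\ge 0}$ is an isomorphism
$W(p^2R)\cong(p^2R)^\NN$, under which $\hat W(p^2R)$ corresponds to the null
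sequences.

\textup{(ii)} For $x,y\in W(\Fm)$ we have $x-y\in\hat W(\Fm)$ if and only if
$(x_i-y_i)_i$ is null.
\end{lemma}

\begin{proof}
(i) If $x_i=p^2x_i'$, then
\[
p^{-i-2}w_i(x)=x_i'+\sum_{r=1}^ip^{2p^r-r-2}(x'_{i-r})^{p^r},
\]
and $2p^r-r-2\ge r$. So the map is bijective and preserves null sequences.
If the left hand side is null and $x_i'\in\Fm^n$ for large $i$, the formula
gives $x_i'\in\Fm^{n+1}$ for large $i$. Thus $(x_i')$ is null.

(ii) It suffices to treat Witt vectors over a ring $\NNN$ with $\NNN^r=0$,
where null means eventually zero. The $n$-th component of $x\pm y$ is a
polynomial of weight $p^n$ when $x_i$ and $y_i$ have weight $p^i$. If $p^n$
is a sum of fewer than $r$ powers of $p$, all exponents exceed $n-r$. Hence
this component depends only on the $x_i$ and $y_i$ with $n-r<i\le n$. Now
compare with the identities $x-x=0$ and $y+0=y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pr-invariants}]
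Assume first that $R$ is a power series ring over a Cohen ring. Let $\nu$ be
an extension to $\bar K$ of the $p$-adic valuation of $K$. By \cite{Ax}, the
fixed field of the decomposition group of $\nu$ in the $\nu$-adic completion
of $\bar K$ is the closure of $K$. Let $b\in S$ be invariant and choose
$b'\in\bar R$ congruent to $b$ modulo $p$. Then there is an $a\in R_{(p)}$
with $\nu(b'-a)\ge\nu(p)$. The residue class of $a$ is integral over the
normal ring $R/pR$, so we can take $a\in R$. Since $b'-a$ is invariant modulo
$p\bar R$, the inequality holds for all conjugates of $\nu$, and so
$b'-a\in p\bar R$ by normality. Thus $S^{\GGG_K}=R+pS^{\GGG_K}$, which gives
$S^{\GGG_K}=R$.

In general $R$ is finite over such a power series ring $R_0$, with fraction
field $K_0$. Let $c_i\in R$ be a $K_0$-basis of $K$, let $c_i^*$ be the dual
basis for the trace form, and choose $0\ne\delta\in R_0$ with
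$\delta c_i^*\in R$. For $b\in S^{\GGG_K}$ we have
\[
\delta b=\sum_i\delta c_i^*\sum_{g\in\GGG_{K_0}/\GGG_K}g(c_ib),
\]
which lies in $R$ by the first case. Moreover $\delta$ is a non-zero divisor
in $S$, because the elements of $R_0\setminus pR_0$ are non-zero divisors in
$\bar R/p\bar R$. So $S^{\GGG_K}$ is a finite $R$-subalgebra of $K$, and
hence equal to $R$.

Now let $b\in B^\circ$ be invariant. Its image in $W(S)$ lies in $W(\Fm)$.
Write $b=x+pb'$ with $b'\in B^\circ$ and $x\in\hat W(\Fm_E)$, where $E/K$ is
Galois. The image $y$ of $b'$ in $W(S)$ has components in $R_E[1/p]$, so
$y\in W(\Fm_E)$. For $g\in\GGG_K$ we have $p(gb'-b')=x-gx\in\WWW$. Hence
$gb'-b'\in\WWW$, and $gy-y\in\hat W(\Fm_E)$. By Lemma \ref{Le-Witt}~(ii) the
sequences $(gy_i-y_i)_i$ are null. The maps $g-1$ embed the $R$-module
$\Fm_E/\Fm$ in a finite power of $\Fm_E$, so $(y_i)$ is null in $\Fm_E/\Fm$.
By the same lemma, $y=y'+z$ with $y'\in W(\Fm)$ and $z\in\hat W(\Fm_E)$. Then
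$x+pz$ is invariant and congruent to $b$ modulo $p$. Thus
$(B^\circ)^{\GGG_K}=\hat W(\Fm)+p(B^\circ)^{\GGG_K}$, and we conclude by
completeness.
\end{proof}

A \emph{point} $s$ is a prime ideal $\Fp_s$ of $\bar R$ with $p\notin\Fp_s$ and
$\dim\bar R/\Fp_s=1$. The normalisation $R_s$ of $R/(R\cap\Fp_s)$ is a
complete discrete valuation ring. Its integral closure in an algebraic
closure of its fraction field $K_s$ is $\bar R/\Fp_s$, and the stabiliser of
$\Fp_s$ in $\GGG_K$ maps onto $\GGG_{K_s}$. We write $\WWW_s$, $B_s^\circ$,
$S_s$ for the above objects formed over $R_s$, and $a\mapsto a(s)$ for the
specialisation maps. The map $\WWW\to\WWW_s$ is surjective, and its kernel is
the union of the groups $\hat W(\Fp_s\cap R_E)$.

\begin{lemma}
\label{Le-points}
\textup{(i)} Let $J\subset R$ be an ideal and $a\in R$. If $a(s)\in JR_s$ for
all points $s$, then $a$ is integral over $J$. In particular, an element of
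$R[1/p]$ whose values are all integral lies in $R$.

\textup{(ii)} A sequence in $R$ which is null at every point is null.

\textup{(iii)} The maps $S\to\prod_sS_s$ and $B^\circ\to\prod_sB^\circ_s$ are
injective.
\end{lemma}

\begin{proof}
(i) Suppose that $a$ is not integral over $J$. Then $J/a$ generates a proper
ideal of $R'=R[J/a]$, so $\Fm$ and $J/a$ generate a maximal ideal $\mathfrak M$
with residue field $k$. Let $\mathfrak P\subset\mathfrak M$ be maximal among
the primes that do not contain $pa$. The local domain
$\OOO=(R'/\mathfrak P)_{\mathfrak M}$ has dimension one. It has the same
fraction field and residue field as $R/(R\cap\mathfrak P)$, so by the
dimension formula there is a point $s$ over $R\cap\mathfrak P$. A valuation
ring of $K_s$ that dominates $\OOO$ must be $R_s$. Thus $J/a$ maps to the
maximal ideal of $R_s$, contrary to the hypothesis.

(ii) By (i) the primes $R\cap\Fp_s$ have intersection zero. By Chevalley's
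lemma each power of $\Fm$ contains a finite intersection $\Fa$ of them. The
sequence is null in $R/\Fa$ because this ring embeds in a finite product of
rings $R_s$.

(iii) It suffices to prove injectivity modulo $p$. For $S$ this follows from
(i). If $x\in\hat W(\Fm_E)$ is divisible by $p$ in each $\WWW_s$, then
$x/p\in W(R_E[1/p])$ lies in $\hat W(\Fm_E)$ by (i) and (ii).
\end{proof}


\section{Equivariant operators}
\label{Se-operators}

If $\NNN$ is a nilpotent algebra over some $R/\Fm^r$, only finitely many terms
of a series \eqref{Eq-operator} are non-zero on $\hat W(\NNN)$. So $\EE_R$ acts
functorially on these groups, and therefore on $\WWW$ and on $B^\circ$.

\begin{prop}
\label{Pr-commutant}
The map $\EE_R\to\End_{\GGG_K}(B^\circ)$ is bijective.
\end{prop}

The main step is to show that equivariant maps can be specialised to points.
This is forced by ramification along divisors of characteristic zero.

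\begin{lemma}
\label{Le-inertia}
Let $\beta:\WWW\to S$ be a homomorphism of $\GGG_K$-modules and let $s$ be a
point. If $x\in\WWW$ satisfies $x(s)=0$, then $\beta(x)(s)=0$.
\end{lemma}

\begin{proof}
After a finite extension of $K$ we have $x\in\hat W(\Fp)$ with
$\Fp=R\cap\Fp_s$. Let $N>1$ be a power of $p$. We will show that
$\beta(x)(s)\in NS_s$, which suffices.

Let $b_1,\dots,b_d$ be non-zero generators of $\Fp$. For each $l$ choose a prime
$\Fq_l$ of $R$ of height one with $b_l\in\Fq_l\subset\Fp$, and a prime
$\bar\Fq_l\subset\Fp_s$ of $\bar R$ over $\Fq_l$. Since $p\notin\Fq_l$ there is a
uniformiser $z_l$ of $R_{\Fq_l}$ which lies in $p\Fq_l$. The polynomial
\[
Y^N-b_lY^{N-1}+z_l
\]
is Eisenstein over the strict henselisation of $R_{\Fq_l}$, so its roots are
permuted transitively by the inertia group of $\bar\Fq_l$. This group acts
trivially on $\bar R/\Fp_s$. Let $y_l$ be a root, let $E_l=K(y_l)$, and let
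$\tr_l:\hat W(\Fm_{E_l})\to\hat W(\Fm)$ be the sum over the $N$ embeddings of
$E_l$ in $\bar K$. It follows that
\[
\beta(\tr_lu)(s)=N\beta(u)(s)\qquad\text{for }u\in\hat W(\Fm_{E_l}).
\]
So it suffices to show that $\hat W(\Fp)$ lies in the sum of the images of the
maps $\tr_l$.

The components of $\tr_l[y_l]$ are universal polynomials in $b_l$ and $z_l$ with
integral coefficients. For $z_l=0$ the roots would be $b_l,0,\dots,0$. Hence
$\tr_l[y_l]\equiv[b_l]$ modulo $W(\Fm\Fp)$. Let $x\in\hat W(\Fm^r\Fp)$ with
$r\ge 0$. Only finitely many components $x_i$ lie outside $\Fm^{r+1}\Fp$. Write
these as $x_i=\sum_la_{il}b_l$ with $a_{il}\in\Fm^r$, and put
\[
u_l=\sum_iv^i[a_{il}y_l]\in\hat W(\Fm_{E_l}^{r+1}).
\]
Since addition in $W(\Fm^r\Fp/\Fm^{r+1}\Fp)$ is componentwise,
$x-\sum_l\tr_lu_l$ lies in $\hat W(\Fm^{r+1}\Fp)$. We repeat this for
$r=0,1,\dots$. For each $l$ the resulting elements $u_l$ have a convergent sum in
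$\hat W(\Fm_{E_l})$, which proves the claim.
\end{proof}

For $y\in p^2\bar R$ let $\iota_j(y)\in\WWW$ be the element with
$w_j(\iota_j(y))=p^jy$ whose other ghost components vanish; it exists by
Lemma \ref{Le-Witt}~(i).

\begin{lemma}
\label{Le-functional}
Every homomorphism of $\GGG_K$-modules $\beta:\WWW\to S$ has the form
$\beta=\sum_{j\ge 0}a_jw_j$ with unique elements $a_j\in R$.
\end{lemma}

On $\hat W(\Fm_E)$ the sum converges in $R_E$ because $w_j$ has values in
$\Fm_E^{j+1}$.

\begin{proof}
Necessarily $a_j=p^{-j-2}\beta(\iota_j(p^2))$. This lies in $R[1/p]$ by
Proposition \ref{Pr-invariants}.

Assume first that $\dim R=1$, and put $C=S[1/p]$. If $k$ is perfect, then by
\cite[Proposition 6.2]{Fontaine-Arith} every continuous $\QQ_p$-linear
$\GGG_K$-equivariant endomorphism of $C$ is a scalar. The same follows for any
$k$ by restriction to the Galois group of an algebraic extension of $K$ with the
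same value group and with perfect residue field. Now
$\beta\circ\iota_j:p^2\bar R\to S$ extends to such an endomorphism, so
$\beta(\iota_j(y))=a_jp^jy$ for all $y$. Each element of $\hat W(p^2R_E)$ is a
$p$-adically convergent sum of elements $\iota_j(y_j)$, and
$\hat W(\Fm_E)/\hat W(p^2R_E)$ is annihilated by a power of $p$. Hence
$\beta=\sum a_jw_j$ on $\WWW$. In particular the power series $\sum a_jX^{p^j}$
takes the integral value $\beta([y])$ at each $y\in\bar\Fm$. By the maximum
principle its coefficients lie in $R$.

In general, by Lemma \ref{Le-inertia} the map $\beta$ induces a homomorphism of
$\GGG_{K_s}$-modules $\WWW_s\to S_s$ for each point $s$. By the first case this is
$\sum a_j(s)w_j$, and $a_j(s)\in R_s$. The assertion follows from
Lemma \ref{Le-points} (i) and (iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pr-commutant}]
By Proposition \ref{Pr-invariants} an equivariant endomorphism $D$ of $B^\circ$
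preserves each $\hat W(\Fm_E)$, and $D$ is determined by its restriction to
$\WWW$. Lemma \ref{Le-functional} applied to $w_0\circ D$ gives unique
$a_{0j}\in R$ such that $D=\sum_j[a_{0j}]f^j+vD'$ for an equivariant endomorphism
$D'$ of $\WWW$. By iteration we get a unique expansion
$D=\sum v^i[a_{ij}]f^j$, which converges $v$-adically in $W(\bar R)$.

Let us show by induction on $n$ that $(a_{in})_i$ is null. The terms with $j<n$
form an element of $\EE_R$, so we may assume that they vanish. Then
$x=D(\iota_n(p^2))$ satisfies $p^{-i}w_i(x)=p^{n+2}a_{in}$. Since $x\in\WWW$, this
sequence is null by Lemma \ref{Le-Witt}~(i).
\end{proof}


\section{Connected $p$-divisible groups}
\label{Se-connected}

The rings $k[[f]]$ and $k[v]$ have no zero divisors. Each non-zero element of
$k[[f]]$ has the form $uf^r$ with a unit $u$, so all left ideals of $k[[f]]$ are
principal. In $k[v]$, division with remainder shows that all right ideals are
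principal, and the non-zero ones have finite codimension as right $k$-vector
spaces. Thus $D_f$ can be brought into echelon form by row operations, and $D_v$
by column operations. It follows that an elliptic matrix is square, that its
symbol $D_v$ has finite-dimensional cokernel, and that ellipticity is not
affected by an extension of $k$.

Let $\Fn=\bar\Fm/\Fm\bar R$. This is a left $k[[f]]$-module on which $f$, the
$p$-th power map, is surjective and locally nilpotent. Specialisation to a point
shows that $\Fn\ne 0$, so $\Fn$ is infinite. The map $w_0$ induces a surjection
$B^\circ/p=\WWW/p\to\Fn$, and $D\in\EE_R$ acts on this quotient through $D_f$.

\begin{prop}
\label{Pr-elliptic}
For an $n\times m$ matrix $D$ over $\EE_R$ the following are equivalent.
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item $D:(B^\circ)^m\to(B^\circ)^n$ is surjective, and its kernel is finitely
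generated over $\ZZ_p$.
\item $D:(\WWW/p)^m\to(\WWW/p)^n$ has finite kernel, and $D_f:\Fn^m\to\Fn^n$ has
finite cokernel.
\item $D$ is elliptic.
\end{enumerate}
In this case the cokernel of $D:\hat W^n\to\hat W^n$, as a functor on nilpotent
algebras over the rings $R/\Fm^r$, is a connected $p$-divisible group $G_D$ over
$R$, and the kernel in \textup{(i)} is $T_p(G_D)$.
\end{prop}

\begin{proof}
Clearly (i) implies (ii).

Assume (iii), so that $m=n$. If $\NNN$ is a $k$-vector space with zero
multiplication, then $\hat W(\NNN)=k[v]\otimes_k\NNN$, and $D$ acts as
$D_v\otimes 1$, which is injective. Each nilpotent $R/\Fm^r$-algebra $\NNN$ has a
finite filtration by ideals with such quotients, and $\hat W$ is an exact
functor. So we get an exact sequence
\begin{equation}
\label{Eq-GD}
0\longrightarrow\hat W(\NNN)^n\xrightarrow{\;D\;}\hat W(\NNN)^n
\longrightarrow G_D(\NNN)\longrightarrow 0
\end{equation}
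with an exact functor $G_D$ that commutes with direct sums. Its tangent module is
therefore flat over $R/\Fm^r$, and thus free. Its rank is the dimension of the
cokernel of $D_v$, which is finite. So $G_D$ is a formal Lie group; see
\cite[Chapter II]{Zink-Cartier} or \cite[Definition 80]{Zink-Disp}.

Over $\bar k$, a formal Lie group of infinite height admits a non-zero homomorphism
to $\hat\GG_a$, and the homomorphisms $\hat W\to\hat\GG_a$ are the maps $c\circ w_0$
with $c\in\bar k[[f]]$; see \cite[Chapters IV and V]{Zink-Cartier}. If $G_D$ had
infinite height, we would get a non-zero row $c$ over $\bar k[[f]]$ with $cD_f=0$.
Hence $G_D$ is a connected $p$-divisible group. Passing to the limit in
\eqref{Eq-GD} gives an exact sequence
\[
0\longrightarrow\WWW^n\xrightarrow{\;D\;}\WWW^n\longrightarrow G_D(\bar\Fm)
\longrightarrow 0,
\]
where $G_D(\bar\Fm)=\varinjlim_E\varprojlim_rG_D(\Fm_E/\Fm_E^r)$. This group is
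$p$-divisible by \cite[Lemma 1.3]{Lau-Disp}. By the snake lemma $D$ is surjective on
$(\WWW/p^r)^n$ with kernel $G_D[p^r](\bar K)$. In the limit over $r$ we obtain (i)
and the last assertion.

Assume (ii). A non-zero row $c$ over $k[[f]]$ defines a surjection $\Fn^n\to\Fn$.
Since $\Fn$ is infinite we have $cD_f\ne 0$. To treat $D_v$ we make $\bar k$ into a
left $k[v]$-module by $v(b)=b^{1/p}$. We claim that there is an injective additive
map
\[
e:\bar k\to\WWW/p\qquad\text{with}\qquad D\circ e=e\circ D_v
\quad\text{for all }D\in\EE_R.
\]
Granting this, a non-zero column $c$ over $k[v]$ with $D_vc=0$ would give the
infinite subgroup $e(c\bar k)$ of the kernel of $D$ on $(\WWW/p)^m$. So (iii)
follows.

To construct $e$ we apply the part already proved to the elliptic operator $1-v$.
The group $G_{1-v}$ has dimension one, so there are $\tau,x\in\hat W(\Fm_E)$ for some
$E$ with $\tau\notin p\WWW$ and $\tau-v\tau=px$. Then $f\tau=p(\tau+fx)$. Moreover
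$\tau=pz$, where $z=\sum_{i\ge 0}v^ix$ lies in $W(\Fm_E)$. If $(a_i)$ is a null
sequence in $\Fm_E$, then $[a_i]z\in\hat W(a_iR_E)$, and hence
\begin{equation}
\label{Eq-tau}
\sum_iv^i([a_i]\tau)=p\sum_iv^i([a_i]z)\in p\WWW.
\end{equation}
This remains true when $E$ is enlarged. The map $\bar R\to\WWW/p$ given by
$b\mapsto[b]\tau$ is additive because $v(y)\tau=v(yf\tau)\in p\WWW$. It vanishes on
$\bar\Fm$ by \eqref{Eq-tau} and is non-zero on units. So it induces an injective map
$e$. We have
\[
fe(b)=0,\qquad[a]e(b)=e(\bar ab),\qquad ve(b^p)=[b]v\tau=e(b).
\]
Each $D\in\EE_R$ can be written as $\sum_iv^i[a_{i0}]+D'f$ with $D'\in\EE_R$, where
$a_{i0}\in\Fm$ for large $i$. The claim follows from these relations and
\eqref{Eq-tau}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th-B}]
By Propositions \ref{Pr-commutant} and \ref{Pr-elliptic} it remains to see that every
connected $p$-divisible group occurs. By Zink's result
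\cite[Proposition 1.1]{Lau-Disp}, its Tate module is the kernel of an equivariant
surjection $(B^\circ)^c\oplus(vB^\circ)^{h-c}\to(B^\circ)^h$, and $vB^\circ\cong B^\circ$.
\end{proof}


\section{Perfect residue fields}
\label{Se-perfect}

From now on $k$ is perfect. The ring $\hat R^{\nr}$ is again normal
\cite[Section 3]{Lau-Disp}, and we form $\WWW$, $B^\circ$, $S$, $\bar\Fm$, and $\Fn$ over
$\hat R^{\nr}$ instead of $R$. Thus $B=W(\bar k)\oplus B^\circ$ as $\tilde\GGG_K$-modules.
Let $\Gamma=\Gal(\bar k/k)$. The kernel $I$ of $\tilde\GGG_K\to\Gamma$ is the absolute
Galois group of the fraction field of $\hat R^{\nr}$. In view of \eqref{Eq-Lau}, the
following proves Theorem \ref{Th-A}.

\begin{prop}
\label{Pr-converse}
Let $\alpha:B^m\to B^n$ be a homomorphism of $\tilde\GGG_K$-modules whose kernel $T$ and
cokernel are finitely generated over $\ZZ_p$. Then the restriction of $\alpha$ to
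$(B^\circ)^m$ is an elliptic matrix over $\EE_R$, in particular $m=n$, and $T$ is the Tate
module of a $p$-divisible group over $R$.
\end{prop}

\begin{proof}
An equivariant map $B^\circ\to W(\bar k)\subset S$ is zero. Indeed, by
Lemma \ref{Le-functional} it has the form $\sum a_jw_j$ on $\WWW$, and its value
$a_jp^jy$ at $\iota_j(y)$ is $I$-invariant for all $y$ only if $a_j=0$. Hence for
$u\in W(\bar k)^m$ and $x\in(B^\circ)^m$ we have
\[
\alpha(u,x)=(\alpha_1u,\ \gamma u+Dx)
\]
with equivariant maps $\alpha_1$, $\gamma$, $D$. By Proposition \ref{Pr-invariants} the
values of $\gamma$ lie in $\hat W(\Fm\hat R^{\nr})^n$. By Proposition \ref{Pr-commutant},
$D$ is a matrix of series \eqref{Eq-operator} over $\hat R^{\nr}$. Their coefficients are
unique, hence $\Gamma$-invariant, so $D$ is a matrix over $\EE_R$.

Modulo $p$ the kernel and cokernel of $\alpha$ are finite. So $D$ has finite kernel on
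$(\WWW/p)^m$. The surjection $B\to B^\circ\to\Fn$ annihilates the values of $\gamma$. Thus
$\alpha$ induces the map $D_f:\Fn^m\to\Fn^n$, whose cokernel is therefore finite. By
Proposition \ref{Pr-elliptic} over $\hat R^{\nr}$, the matrix $D$ is elliptic and
surjective on $(B^\circ)^n$. The group $G_D$ is defined over $R$, and \eqref{Eq-GD} gives an
exact sequence of $\tilde\GGG_K$-modules
\[
0\longrightarrow\WWW^n\xrightarrow{\;D\;}\WWW^n\xrightarrow{\;\pi\;}G_D(\bar\Fm)
\longrightarrow 0.
\]
Let $U=\Ker\alpha_1$. Then
\begin{equation}
\label{Eq-T}
T=\{(u,x)\in U\oplus(B^\circ)^n\mid\gamma u+Dx=0\}.
\end{equation}
The projection $T\to U$ is surjective, so $U$ is free of finite rank over $\ZZ_p$. The action
of $\Gamma$ on $U$ is continuous because $U/p^dU$ embeds in $W_d(\bar k)^n$ for all $d$.

Consider the $\Gamma$-equivariant map $\varepsilon=\pi\gamma:U\to G_D(\Fm\hat R^{\nr})$. Its
reduction modulo $\Fm^r$ factors through $U/p^dU$ for some $d$. We view $U[1/p]/p^dU$ as an
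\'etale $p$-divisible group over $R/\Fm^r$ and form the quotient of
\[
(U[1/p]/p^dU)\times G_D
\]
by the finite \'etale subgroup $U/p^dU$, embedded by $u\mapsto(-u,\varepsilon u)$. This is a
$p$-divisible group over $R/\Fm^r$. It does not depend on $d$ and is compatible with change of
$r$, so we obtain a $p$-divisible group $G$ over $R$. Since the rings $R_E/\Fm_E^r$ are strictly
henselian, the group $\hat G=\varinjlim_E\varprojlim_rG(R_E/\Fm_E^r)$ is the quotient of
$U[1/p]\oplus G_D(\bar\Fm)$ by $U$. So there is an exact sequence of $\tilde\GGG_K$-modules
\[
0\longrightarrow U\oplus\WWW^n\longrightarrow U[1/p]\oplus\WWW^n\longrightarrow\hat G
\longrightarrow 0
\]
whose first map is $(u,x)\mapsto(-u,\gamma u+Dx)$. The $p^r$-torsion of $\hat G$ is
$G[p^r](\bar K)$. The snake lemma identifies it with the kernel of
\[
\gamma+D:(U\oplus\WWW^n)/p^r\longrightarrow\WWW^n/p^r.
\]
In the limit over $r$ we get $T_p(G)\cong T$ by \eqref{Eq-T}.
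\end{proof}

\begin{cor}
\label{Co-systems}
Let $\alpha:B^m\to B^n$ be given by a matrix over the ring of operators generated by $\WW(R)$,
$f$, and $\vv$. Then $\alpha$ is surjective with finitely generated kernel if and only if its
restriction $D$ to $(B^\circ)^m$ is elliptic. In that case the kernel is the Tate module of a
$p$-divisible group over $R$.
\end{cor}

\begin{proof}
By Propositions \ref{Pr-converse} and \ref{Pr-elliptic} it remains to show that for elliptic $D$
the induced endomorphism $\alpha_1$ of $W(\bar k)^n$ is surjective with finitely generated kernel.
The symbol $D_f$ is the matrix over $k[f]$ obtained from $\alpha$ by setting $\vv=0$ and reducing
the coefficients. This matrix also gives $\alpha_1$ modulo $p$. Row operations make it triangular
with non-zero diagonal, so it is surjective with finite kernel on $\bar k^n$.
\end{proof}

\begin{rmk}
\label{Re-RG}
A finitely generated kernel of an equivariant map $B^m\to B^n$ need not be a Tate module. Let
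$R=W(k)[[x,y]]/(p-(xy)^{p-1})$. By the example of Raynaud and Gabber, there is a homomorphism
$H_1\to H_2$ of commutative finite flat $p$-group schemes over $R$ which is an epimorphism over the
punctured spectrum but not over $R$; see \cite[Section 6]{JO} and \cite[Section 5]{VZ}. Embed $H_i$
in a $p$-divisible group $G_i$ by \cite[3.1.1]{BBM}. Let $N$ be the kernel of $H_1\to H_2$ over $K$,
and let $T$ be the Tate module of $G_{1,K}/N$. Over $K$ the projection
\[
G_3=(G_1\times G_2)/H_1\longrightarrow G_4=G_2/H_2
\]
has kernel $G_{1,K}/N$. By \eqref{Eq-Lau} for $G_3$ and $G_4$, it follows that $T$ is the kernel of an
equivariant map $\hat Q_3\to\hat P_3\oplus\hat P_4$. Suppose that $T=T_p(G)$ with $G$ over $R$. Tate's
theorem \cite[4.2]{Tate} gives an isogeny $G_1\to G$, whose kernel $N'\subset H_1$ is a finite flat
extension of $N$. Then $H_1/N'\to H_2$ is an isomorphism over the punctured spectrum and hence over $R$,
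a contradiction.
\end{rmk}


\section{Period matrices and $A_{\inf}$}
\label{Se-Ainf}

In this section $k$ is algebraically closed, so $\tilde\GGG_K=\GGG_K$. For a Dieudonn\'e display $\PPP$
over $R$ let $T(\PPP)$ be the kernel of $F_1-1:\hat Q\to\hat P$. For each point $s$ the specialisation map
$T(\PPP)\to T(\PPP_{R_s})$ is bijective. Indeed, for $\alpha=F_1-1$ the group $G$ and the isomorphism
$T_p(G)\cong T$ in the proof of Proposition \ref{Pr-converse} are compatible with $R\to R_s$, and $G$ is
\'etale over $R[1/p]$.

The display $\DDD=(\WW(R),\vv\WW(R),f,\vv^{-1})$ corresponds to $\mu_{p^\infty}$. Thus $T(\DDD)=\ZZ_pt$ for
an element $t\in B$ with $\vv t=t$, on which $\GGG_K$ acts by the cyclotomic character $\chi$. The dual display
$\PPP^t$ has underlying module $P^*=\Hom_{\WW(R)}(P,\WW(R))$, and evaluation gives a pairing
\[
T(\PPP)\times T(\PPP^t)\to\ZZ_pt.
\]
It is perfect; this is contained in the proof of \cite[Proposition 7.4]{Lau-Disp} if $\dim R=1$ and follows by
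specialisation in general. We choose dual bases $x_1,\dots,x_h$ of $T=T(\PPP)$ and $y_1,\dots,y_h$ of
$T(\PPP^t)$. Let $X$ and $Y$ be the matrices over $B$ with $X_{ji}=\lambda_j(x_i)$ and $Y_{ij}=y_i(e_j)$, so
that $YX=t$.

We identify a homomorphism $\phi:T\to B$ with the row $(\phi(x_i))_i$; then $\lambda_j$ is the $j$-th row of
$X$. The row $\phi Y$ represents $\sum\phi(x_i)y_i$, which does not depend on the choice of dual bases. Hence
for equivariant $\phi$ we have
\begin{equation}
\label{Eq-chi}
g(\phi Y)=\chi(g)\,\phi Y\qquad(g\in\GGG_K).
\end{equation}

For the rest of this section let $\dim R=1$. Let $\theta:A_{\inf}\to S$ be Fontaine's map and let $\sigma$ be the
Frobenius of $A_{\inf}$. By \cite[Lemma 5.1]{Lau-Disp} there is a ring homomorphism $\varkappa:A_{\inf}\to B$ with
$\varkappa\sigma=f\varkappa$ and $w_0\varkappa=\theta$. It is the one given by the universal property of Witt
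vectors, so it maps $[(b^{1/p^n})_n]$ to $[b]$ for each system of $p$-power roots of an element $b\in\bar\Fm$. The
first assertion below has a counterpart for the sheared Witt vectors of perfectoid rings in \cite{BMV}.

\begin{prop}
\label{Pr-Ainf}
The map $\varkappa$ is surjective, and $B^\circ t=0$. Moreover $X,Y,t$ have lifts $X',Y',t'$ over $A_{\inf}$ such
that $X'Y'=Y'X'=t'$, and such that $t'$ generates the kernel of $A_{\inf}\to B\to W(S)$.
\end{prop}

\begin{proof}
Write $p-[p]=v(u)$ in $W(\ZZ_p)$, and put $v'(z)=v(uz)$ for $z\in B^\circ$. If $z=\varkappa(a)$ lies in $B^\circ$, so
does $\varkappa(\sigma^{-1}a)$, and $v'(z)=(p-[p])\varkappa(\sigma^{-1}a)$. So the image of $\varkappa$ contains
$v'^{\,i}[b]$ for all $i\ge 0$ and $b\in\bar\Fm$. Since $u$ maps to $1$ in $W(\FF_p)$, we have $v'=v$ on
$\hat W(\Fm_E^r/\Fm_E^{r+1})$. Hence these elements with $b\in\Fm_E$ generate $\hat W(\Fm_E)$ modulo
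$\hat W(p^3R_E)=p\hat W(p^2R_E)$. As $A_{\inf}\to k$ is surjective too, $\varkappa$ is surjective modulo $p$ and thus
surjective.

For $a\in\WWW$ we have $at=a\vv^nt=\vv^n(f^n(a)t)$, and $f^n(a)$ tends to zero $p$-adically because $\dim R=1$. Thus
$B^\circ t=0$.

The display $\PPP$ comes from a Breuil window. By \cite[Proposition 7.4]{Lau-Disp} and its proof, the modules
$T(\PPP)$, $T(\PPP^t)$, $T(\DDD)$ and their pairing are obtained from the corresponding modules of invariants over a
subring $\mathfrak S^{\nr}$ of $A_{\inf}$ by applying $\varkappa$ and multiplying by a unit $\cc\in\WW(R)$. In terms
of matrices,
\[
X=\cc g\varkappa(X_0),\qquad Y=\varkappa(Y_0)g^{-1},\qquad t=\cc\varkappa(t_0),\qquad Y_0X_0=t_0,
\]
where $g\in\GL_h(\WW(R))$ is a change of basis. Here $t_0\in A_{\inf}$ is not divisible by $p$ and satisfies
$t_0=\xi\sigma^{-1}(t_0)$ for a generator $\xi$ of $\Ker\theta$. Since $A_{\inf}$ is a local domain and $\varkappa$ is
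surjective, we can lift $\cc$ and $g$ to invertible elements. This gives $X',Y',t'$ with $X'Y'=Y'X'=t'$ and
$t'A_{\inf}=t_0A_{\inf}$.

The kernel of $A_{\inf}\to W(S)$ is the intersection of the kernels of $\theta\sigma^n$ for $n\ge 0$, and it contains
$t_0$. By \cite[5.1.3]{Fontaine-Corps} this ideal is generated by $[\epsilon]-1$, where $\epsilon$ is a system of
primitive $p$-power roots of unity, and also by any of its elements whose reduction modulo $p$ has valuation $p/(p-1)$.
The equation for $t_0$ shows that $t_0$ is such an element.
\end{proof}

We have $w_0\lambda_j=0$ on $T$ for $j>c$. Let $\Lambda$ be the $c\times h$ matrix over $S$ with rows
$w_0\lambda_1,\dots,w_0\lambda_c$.

\begin{cor}
\label{Co-rho}
\textup{(i)} Each equivariant $\phi:T\to B$ can be written as $\sum_jz_j\lambda_j$ with $z_j\in B$. The class
$\rho(\phi)\in W(k)^h$ of $(z_j)$ modulo $B^\circ$ is determined by the equation $\phi Y=\rho(\phi)t$.

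\textup{(ii)} There is a matrix $\Lambda'$ over $S$ with $\Lambda\Lambda'=p$.
\end{cor}

\begin{proof}
(i) By \cite[3.3]{Tate}, $\GGG_K$ does not act by $\chi$ on any non-zero element of $S$. So \eqref{Eq-chi} shows that
$\phi Y$ maps to zero in $W(S)^h$. If $\phi'$ is a lift of $\phi$ to $A_{\inf}^h$, we get $\phi'Y'=t'z'$ for some row $z'$,
and multiplication by $X'$ gives $\phi'=z'X'$. The second assertion follows from $XY=t$ and $B^\circ t=0$, since $B$ has no
$p$-torsion.

(ii) The first $c$ columns of $Y'$ are divisible by $\xi$, because $y_i(e_j)\in\vv B$ when $e_j\in Q$. Divide them by $\xi$,
multiply by the first $c$ rows of $X'$, and apply $\theta$. The result is the scalar matrix $\theta(t'/\xi)$. Since
$([\epsilon]-1)/([\epsilon^{1/p}]-1)$ generates $\Ker\theta$, this scalar is $\zeta_p-1$ up to a unit, and so it divides $p$.
\end{proof}


\section{Recovering the equations}
\label{Se-recover}

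We now prove Theorem \ref{Th-C}. For a null sequence $(a_i)$ in $\Fm$ the series $\sum\vv^i[a_i]$ defines maps
$\WW(R_E)\to\hat W(\Fm_E)$ and hence an equivariant map $B\to B^\circ$; this is the meaning of the expansion. We may assume that
$k$ is algebraically closed. Indeed, if the theorem holds over $\hat R^{\nr}$, the coefficients of a $\tilde\GGG_K$-equivariant map
are $\Gamma$-invariant by uniqueness. We keep the notation of Section \ref{Se-Ainf}, and we use the same symbol for an element of
$P^*$ and for the map $T\to B$ that it induces.

\subsection{Discrete valuation rings}

Assume that $\dim R=1$. Then the groups $\hat W(\Fm^r)$ define the $p$-adic topology of $\hat W(\Fm)$. Let
\[
M=\Hom_{\GGG_K}(T,B),\qquad M^\circ=\Ker(\rho:M\to W(k)^h).
\]
Both groups are $p$-adically complete. The elements $F_1e_j$ for $j\le c$ and $Fe_j$ for $j>c$ form a basis of $P$; let $\lambda_j'$ be
the dual basis. The equation $F_1x=x$ says that on $T$ we have
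\begin{equation}
\label{Eq-coord}
f\lambda_j=\lambda_j'\quad(j\le c),\qquad\lambda_j=\vv\lambda_j'\quad(j>c).
\end{equation}
By Proposition \ref{Pr-Ainf} the map $f$ is surjective on $B$, so each $\phi\in M$ can be written as $\sum f(z_j)\lambda_j'$. Then
\[
\vv\phi=\sum_{j\le c}\vv(1)z_j\lambda_j+\sum_{j>c}z_j\lambda_j.
\]
Since $\vv(1)$ maps to $p$ in $W(k)$, we see that $\phi\in M^\circ$ if and only if $\vv\phi\in M^\circ$.

Let $\phi\in M^\circ$. By Corollary \ref{Co-rho} we have $w_0\phi=\sum_{j\le c}a_jw_0\lambda_j$ with unique elements $a_j$ of the maximal
ideal of $S$. They are Galois invariant, so $a_j\in\Fm$. We call them the digits of $\phi$. As the kernel of $w_0:B\to S$ is $\vv B$, there is
a unique $\Sigma(\phi)\in M^\circ$ with
\[
\phi=\sum_{j\le c}[a_j]\lambda_j+\vv\Sigma(\phi).
\]
This proves the uniqueness in Theorem \ref{Th-C}: we must have $(\omega_j)=\rho(\phi)$, and the $a_{ij}$ are the digits of
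$\Sigma^i(\phi-\sum\omega_j\lambda_j)$.

For $r\ge 1$ let $N_r\subset M^\circ$ be the group of all sums $\sum_{i\ge 0}\vv^i\ell_i$ with $\ell_i\in\hat W(\Fm^r)P^*$ and $\ell_i\to 0$.
The existence of the expansion follows from the next two lemmas.

\begin{lemma}
\label{Le-digits}
If $\phi\in N_1$, then $\Sigma^i(\phi)$ and its digits tend to zero $p$-adically.
\end{lemma}

\begin{proof}
Let $\phi=\sum\vv^i\ell_i\in N_r$ and $\ell_0=\sum z_j\lambda_j$. For $j\le c$ write $z_j=[a_j]+\vv z_j'$. The digits of $\phi$ are the elements
$a_j\in\Fm^r$, and \eqref{Eq-coord} gives
\[
\Sigma(\phi)=\ell_0'+\sum_{i\ge 0}\vv^i\ell_{i+1},\qquad
\ell_0'=\sum_{j\le c}z_j'\lambda_j'+\sum_{j>c}f(z_j)\lambda_j'.
\]
So $\Sigma(\phi)\in N_r$. It suffices to show that $\Sigma^i(\phi)\in N_{r+1}$ for large $i$. After finitely many steps all $\ell_i$ with $i\ge 1$ lie
in $\hat W(\Fm^{r+1})P^*$. The $\WW(R)$-module $\hat W(\Fm^r/\Fm^{r+1})$ is graded by the index of the Witt components, and $f$ is zero on it. So the
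operation $\ell_0\mapsto\ell_0'$ lowers the degree in $\hat W(\Fm^r/\Fm^{r+1})\otimes P^*$, and after finitely many further steps $\ell_0$ lies in
$\hat W(\Fm^{r+1})P^*$ too.
\end{proof}

\begin{lemma}
\label{Le-N1}
We have $N_1=M^\circ$.
\end{lemma}

\begin{proof}
The group $N_1$ contains all sums $\sum_rp^r\nu_r$ with $\nu_r\in N_1$. So it suffices to show that the $k[\vv]$-module $Z=M^\circ/(N_1+pM^\circ)$ vanishes.

Let $\phi\in M^\circ$. Choose $E$ such that $\phi$ and all $\lambda_j$ map $T$ into $\WW(R_E)+pB$. Then the same holds for all $\Sigma^i(\phi)$. Indeed, if
$\vv x=y+pz$ with $y\in\WW(R_E)$ and $x,z\in B$, then $w_0(z)\in R_E$, so we may assume that $w_0(y)=w_0(z)=0$ and cancel $\vv$. Now $\WW(R_E)/p$ is finitely
generated over the principal ideal ring $k[\vv]$, because $\hat W(p^3R_E)\subset p\WW(R_E)$, and $M^\circ/p$ embeds in $(B/p)^h$. Hence the $\Sigma^i(\phi)$
generate a finitely generated submodule $Z'$ of $Z$. Since $\Sigma^i(\phi)=\vv\Sigma^{i+1}(\phi)$ in $Z$, we have $\vv Z'=Z'$. Therefore $Z'$ has finite dimension
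over $k$, and $\vv$ is a semilinear bijection of $Z'$. As $k$ is algebraically closed, it follows that $Z$ is spanned by its $\vv$-invariant elements, and that
$1-\vv$ is surjective on $Z$.

Let $\phi\in M^\circ$ represent a $\vv$-invariant element of $Z$. By successive approximation, using the surjectivity of $1-\vv$, we can change $\phi$ by an element of
$pM^\circ$ so that $(1-\vv)\phi=\sum\vv^i\ell_i\in N_1$. After adding $\sum_n\vv^n(\sum_{i>n}\ell_i)\in N_1$ to $\phi$ we get
\[
\phi-\vv\phi=\ell\in P^*.
\]
Define a Dieudonn\'e display $\PPP'$ by $P'=P\oplus\WW(R)$ and $Q'=Q\oplus\vv\WW(R)$ with
\[
F'(x,y)=(Fx,\ fy-\ell(Fx)),\qquad F_1'(x,\vv y)=(F_1x,\ y-\ell(F_1x)).
\]
Then $x\mapsto(x,\vv\phi(x))$ is an equivariant map $T(\PPP)\to T(\PPP')$. The functor $\PPP\mapsto T(\PPP)$ is fully faithful by \eqref{Eq-Lau}, by Tate's theorem
\cite[4.2]{Tate}, and by the equivalence between Dieudonn\'e displays and $p$-divisible groups \cite{Zink-DDisp,Lau-Relation}. So $\vv\phi$ is induced by an element of $P^*$,
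and the same holds for $\phi$. Since $\rho(\phi)=0$, the latter element lies in $\hat W(\Fm)P^*$. Thus $\phi\in N_1$, and $Z=0$.
\end{proof}

\subsection{The general case}

Now let the dimension of $R$ be arbitrary. The following rigidity statement will show that the coefficients $\omega_j$ do not depend on the point.

\begin{lemma}
\label{Le-rigid}
If $b\in B$ maps to zero in $W(S)$ and $b(s)=0$ for one point $s$, then $b=0$.
\end{lemma}

\begin{proof}
It suffices to show that $b\in pB$, since then $b/p$ satisfies the same hypotheses. We have $b\in B^\circ$, so $b\equiv x$ modulo $pB^\circ$ for some $x\in\WWW$. Since $\WWW\to\WWW_s$
is surjective, we can arrange that $x\in\hat W(\Fp)$ with $\Fp=\Fp_s\cap R_E$ for some $E$. As $x$ is divisible by $p$ in $W(S)$, we have $x=pz$ with $z\in W(\Fp)$.

Let $\Fp^{(r)}$ be the symbolic powers of $\Fp$. We claim that $z\in\hat W(\Fp)+W(\Fp^{(r)})$ for all $r\ge 1$. Suppose that $z\equiv z'$ modulo $\hat W(\Fp)$ with $z'\in W(\Fp^{(r)})$.
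Then $pz'\in\hat W(\Fp^{(r)})$. The finite module $\Fp^{(r)}/\Fp^{(r+1)}$ has square zero and no $p$-torsion, so the components of $z'$ form a null sequence in it. Lifting this sequence to a
null sequence in $\Fp^{(r)}$ gives the claim for $r+1$. By Chevalley's lemma each power of $\Fm_E$ contains some $\Fp^{(r)}$. So $z\in\hat W(\Fp)$, and $b\in pB$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th-C}]
At each point $s$ the map $\phi$ specialises to a $\GGG_{K_s}$-equivariant map, which has a unique expansion with coefficients $\omega_j^s$ and $a_{ij}^s$. Uniqueness over $R$ follows from
Lemma \ref{Le-points}. To prove existence, fix a point $s_0$ and subtract $\sum\omega_j^{s_0}\lambda_j$ from $\phi$. The row $\phi Y$ specialises to $(\omega_j^st)_j$. So it maps to zero in $W(S)^h$
by Lemma \ref{Le-points}~(iii), and it vanishes at $s_0$. By Lemma \ref{Le-rigid} it is zero. Hence $\omega_j^s=0$ for all $s$.

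Next we show that $\Lambda$ has a right inverse over $S[1/p]$. Let $J\subset S$ be generated by the $c\times c$ minors of $\Lambda$, and let $J'\subset R_E$ be generated by elements congruent to these
minors modulo $p^{c+1}$. By Corollary \ref{Co-rho}~(ii), at each point one of the minors divides $p^c$. Thus $p^c$ is integral over $J'$ by Lemma \ref{Le-points}~(i). An equation of integral dependence of
degree $n$ gives $p^{cn}\in J+p^{cn+1}S$. So $p^{cn}\in J$, as required.

Multiplying the row $w_0\phi$ by a right inverse of $\Lambda$ gives elements $a_{0j}\in S[1/p]$ with $a_{0j}(s)=a_{0j}^s$ for all $s$. Then $w_0\phi=\sum a_{0j}w_0\lambda_j$. This equation determines the
$a_{0j}$, so they are Galois invariant. By Proposition \ref{Pr-invariants} and Lemma \ref{Le-points}~(i) they lie in $\Fm$. We can now write $\phi=\sum[a_{0j}]\lambda_j+\vv\phi_1$, where $\phi_1$ is equivariant
and has the shifted expansion at every point. By induction we find $a_{ij}\in\Fm$ with $a_{ij}(s)=a_{ij}^s$ for all $i$, $j$, $s$. The sequences $(a_{ij})_i$ are null by Lemma \ref{Le-points}~(ii), and the resulting
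series is equal to $\phi$ by Lemma \ref{Le-points}~(iii).

Finally, the expansion defines an equivariant extension of $\phi$ to $\hat P$ and thus to $\hat Q$. This is the last assertion of the theorem.
\end{proof}

\begin{cor}
\label{Co-bidual}
Let $k$ be perfect and let $\EEE=\End_{\tilde\GGG_K}(B)$. Let $T$ be a $\tilde\GGG_K$-module which is finitely generated over $\ZZ_p$, and put $M(T)=\Hom_{\tilde\GGG_K}(T,B)$. Then $T$ is the Tate module of a
$p$-divisible group over $R$ if and only if the $\EEE$-module $M(T)$ has a resolution $0\to\EEE^n\to\EEE^m\to M(T)\to 0$ and the biduality map
\[
T\longrightarrow R\Hom_\EEE(M(T),B)
\]
is a quasi-isomorphism.
\end{cor}

\begin{proof}
If $T$ is a Tate module, Theorem \ref{Th-C} turns \eqref{Eq-Lau} into such a resolution, and $\Hom_\EEE(-,B)$ gives back $F_1-1$. Conversely, $\Hom_\EEE(-,B)$ turns the resolution into a sequence as in
Theorem \ref{Th-A}~(ii).
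\end{proof}


\end{document}
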